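\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\KL}{KL}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hN}{\widehat N}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Gaussian fluctuations of the largest induced tree size of $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

\noindent Write $T(G)$ for the number of vertices in a largest induced tree of $G$. Hofstad proved that $T(G_{n,p})$ takes one of two values with high probability for vanishing $p\gg n^{-1/2}\ln^{3/2}n$, and that it falls below the expectation threshold for $p\ll n^{-1/2}$. We find the limiting distribution of $T(G_{n,p})$ throughout the range $n^{-1}\ln^{100}n\le p\le n^{-1/2}\ln^2n$: it is a rounded Gaussian with scale $\sqrt8\ln(np)/(np^{3/2})$, driven by the number of edges. In particular, $T(G_{n,p})$ satisfies a central limit theorem when $n^{-1}\ln^{100}n\le p\ll(\ln n/n)^{2/3}$. We also show that Hofstad's lower bound on the distance to the expectation threshold is tight up to a factor $(np)^{o(1)}$.

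\section{Introduction}

For a graph $G$, let $T(G)$ be the largest number of vertices in an induced subgraph that is a tree. We study $T(G_{n,p})$, where $G_{n,p}$ is the binomial random graph on $[n]$. An event holds ``whp'' if its probability tends to $1$. Let $X_k$ count the induced trees on $k$ vertices. Following \cite{Hof}, the expectation threshold is
\[
k_0:=\max\{k:\EE[X_k]>\ln(np)\}.
\]

Erd\H{o}s and Palka \cite{EP} found the asymptotic value of $T(G_{n,p})$ for constant $p$, and Fernandez de la Vega \cite{FV} treated sparse graphs. Two-point concentration was proved for constant $p$ by Kamaldinov, Skorkin and Zhukovskii \cite{KSZ} (see \cite{AK2} for a recent generalization), and for vanishing $p\ge n^{-(\ee-2)/(3\ee-2)+\varepsilon}$ by Buitrago Oropeza \cite{BO}. The closest earlier work is by Hofstad \cite{Hof}. For $1/n\ll p\ll\ln^{-2}n$ he showed that whp $T(G_{n,p})\in\{k_0,k_0+1\}$ if $p\gg n^{-1/2}\ln^{3/2}n$, and $T(G_{n,p})<k_0-1/(4np^2)$ if $p\ll n^{-1/2}$.

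More is known about the independence number. Bohman and Hofstad \cite{BH1,BH2} proved that it is concentrated on two values for $p\gg(\ln n/n)^{2/3}$. An argument of Sah and Sawhney, given in \cite{BH1}, shows that this can fail for smaller $p$, and \cite{BH2} traces the failure to the random number of edges when $p>n^{-3/4+\varepsilon}$. For the largest induced forest, Akhmejanova and Kozhevnikov \cite{AK1} proved concentration in an interval of length $o(1/p)$ whenever $np\to\infty$.

We determine the distribution of $T(G_{n,p})$ down to polylogarithmic average degree. Put
\[
\sigma:=\frac{\sqrt8\,\ln(np)}{np^{3/2}},\qquad
Z:=\frac{p\binom n2-|E(G_{n,p})|}{\sqrt{p(1-p)\binom n2}}.
\]

\begin{thm}\label{thm:main}
Let $n^{-1}\ln^{100}n\le p\le n^{-1/2}\ln^2n$. There is a real function $\mu=\mu(n,p)$ such that the following hold for every fixed $\varepsilon>0$.
\begin{enumerate}
\item[(i)] Whp
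\[
\lfloor\mu+\sigma Z-\varepsilon(1+\sigma)\rfloor\le T(G_{n,p})\le\lfloor\mu+\sigma Z+\varepsilon(1+\sigma)\rfloor.
\]
\item[(ii)] If $p=o((\ln n/n)^{2/3})$, then $(T(G_{n,p})-\mu)/\sigma$ converges in distribution to a standard normal variable $\mathcal N$. If $p=\Theta((\ln n/n)^{2/3})$, then the total variation distance between $T(G_{n,p})$ and $\lfloor\mu+\sigma\mathcal N\rfloor$ tends to $0$. If $p=\omega((\ln n/n)^{2/3})$, then $T(G_{n,p})$ is concentrated on two consecutive values.
\item[(iii)] Whp $T(G_{n,p})\ge k_0-(np)^{\varepsilon}/(np^2)$.
\end{enumerate}
\end{thm}

Part (ii) follows from part (i), since $Z$ is asymptotically standard normal and the three cases correspond to $\sigma\to\infty$, $\sigma=\Theta(1)$ and $\sigma\to0$. Together with \cite{Hof}, the theorem covers all $n^{-1}\ln^{100}n\le p\ll\ln^{-2}n$. It also gives $k_0-T(G_{n,p})=(np)^{o(1)}/(np^2)$ whp when $n^{-1}\ln^{100}n\le p\ll n^{-1/2}$.

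The proof counts clusters of induced trees, an approach used for independent sets in \cite{BH1,BH2,DSS} and proposed for trees in \cite{Hof}. We never describe a cluster explicitly. Instead we show that the logarithm of the number of clusters is nearly linear in $Z$. Its variance is bounded by the overlap of two random clusters. That overlap is bounded by switching arguments, up to an error which the entropy method bounds by the overlap again, and these inequalities can be solved together. We borrow the idea of a gap in the possible overlaps from \cite{CE}, and that of a core common to a cluster from \cite{ART}. Controlling overlaps through a two-copy partition function is familiar from spin glasses \cite{GT}.

Section \ref{sec:first} contains first moment estimates, and Section \ref{sec:clusters} defines the clusters. Section \ref{sec:second} analyzes the logarithm of their number. Parts (i) and (iii) are proved in Section \ref{sec:drift}, and Section \ref{sec:closing} states what remains open. Two technical lemmas are proved in an appendix.

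\subsection{Key definitions and inequalities}

From now on $p$ is as in Theorem \ref{thm:main}, $n$ is large, and $G=G_{n,p}$. The letter $C$ denotes absolute constants, and $x_+=\max\{x,0\}$. Set
\begin{gather*}
d=np,\quad L=\ln d,\quad \gamma=L^{-1/2},\quad r=\lceil L/\sqrt{\ln L}\rceil,\quad A=d^{20},\quad V=(1+\sigma^2)L^2,\\
w=k_0d^{-4/5},\qquad \ell=k_0d^{-3/4},\qquad \ell'=k_0d^{-1/2}.
\end{gather*}
Note that $\ln n\le d^{0.01}$. We identify an induced tree with its vertex set.

For a real function $f$ of the graph, define
\[
\Gamma(G)=\sum_{e\in E(G)}(f(G)-f(G-e))_+^2+p\sum_{e\notin E(G)}(f(G)-f(G+e))_+^2,
\]
and let $\partial_ef=f(G+e)-f(G-e)$. With $\Ent F=\EE[F\ln F]-\EE F\ln\EE F$, we have, for $\lambda\ge0$,
\begin{equation}\label{eq:ES}
\Var f\le p(1-p)\sum_e\EE(\partial_ef)^2\le\EE\Gamma,\qquad \Ent(\ee^{\lambda f})\le\lambda^2\EE[\ee^{\lambda f}\Gamma].
\end{equation}
These are the Efron--Stein inequality and the subadditivity of entropy \cite[Chapters 3 and 4]{BLM}. For the second we use that a variable equal to $a$ with probability $p$, and to $b$ otherwise, has entropy at most $p(1-p)\max\{a,b\}\ln^2(a/b)$. We also use the duality inequality \cite[Chapter 4]{BLM}: for probability measures $P,P'$ and any function $\phi$,
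\begin{equation}\label{eq:dual}
\EE_{P'}\phi\le\ln\EE_P\ee^{\phi}+\KL(P'\|P).
\end{equation}
Finally, a forest on $[k]$ with component sizes $a_1,\dots,a_t$ lies in $k^{t-2}\prod a_i$ trees on $[k]$ \cite{Moon}. Since $a\le2^{a-1}$, a forest with $m$ edges lies in at most $k^{k-2}(2/k)^m$ trees.

\section{First moment calculation}\label{sec:first}

Let $\cI$ be the set of integers in $[k_0-w,k_0+2]$. As in \cite[Section 2]{Hof}, the formula $\EE[X_k]=\binom nkk^{k-2}p^{k-1}(1-p)^{\binom k2-k+1}$ gives, uniformly for $k\in\cI$,
\begin{equation}\label{eq:k0}
kp=2L+2+o(1),\qquad \EE[X_{k+1}]/\EE[X_k]\sim1/(\ee d).
\end{equation}
Thus $\EE[X_{k_0+2}]=o(1)$, so $T(G)\le k_0+1$ whp. We also obtain
\begin{equation}\label{eq:scales}
\begin{gathered}
w\ge n^{0.09},\qquad w\ln n=o(\ell),\qquad \sigma^2L^2\sim pk^4/(2n^2),\\
nd^{-3}\le V\le nd^{-2+o(1)},\qquad \ln n=O(V).
\end{gathered}
\end{equation}

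A vertex set is \emph{admissible} if its size is in $\cI$ and it induces a forest with at most $w$ components.

\begin{lem}\label{lem:ext}
Let $|U|\le3k_0$ and condition on $G[U]$. The expected number of admissible sets meeting $U$ in exactly $j$ vertices is at most $\ee^{O(w\ln n)}$ if $j\le4\ell'$, and at most $\ee^{O(w\ln n)-3j}$ if $\ell\le j\le(1-\gamma)k_0$.
\end{lem}

\begin{proof}
Fix the size $k\in\cI$ of the set $F$. There are at most $\binom nk(Ck_0^2/(jn))^j$ choices for $F$, where the second factor is $1$ if $j=0$. The graph $G[F\cap U]$ must be a forest, say with $m$ edges. Any forest allowed on $F$ arises by deleting fewer than $w$ edges from a tree containing $G[F\cap U]$. So there are at most $k^{k-2}(2/k)^mk^w$ such forests, and each has conditional probability at most $p^{k-1-m-w}(1-p)^{\binom k2-k+1-\binom j2}$. As $kp\ge2$ and $\EE[X_k]\le\ee^{O(wL)}$, the expectation is at most
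\[
\ee^{O(w\ln n)}\left(\frac{Ck_0^2\,\ee^{pj/2}}{jn}\right)^j.
\]
For $j\le4\ell'$ the last factor is at most $\ee^{O(k_0^2/n)}\le\ee^w$. In general its base is at most $CL(k_0/j)d^{j/k_0-1}$. This is at most $CLd^{-1/8}$ for $\ell\le j\le k_0/8$, and at most $CLd^{-\gamma}$ for $k_0/8\le j\le(1-\gamma)k_0$. Both bounds are $o(1)$.
\end{proof}

Two sets $S,S'$ are \emph{near} if $|S\sd S'|\le3\gamma k_0$, and \emph{far} if $|S\sd S'|\ge2k_0-3\ell'$. A \emph{far family} consists of pairwise far sets. Far admissible sets share at most $2\ell'$ vertices. Conversely, admissible sets sharing at most $\ell'$ vertices are far, and those sharing at least $(1-\gamma)k_0$ are near. A graph is \emph{separated} if any two admissible sets are near or far.

Let $S$ be an induced tree with $|S|\in\cI$. A vertex is a \emph{seed} of $S$ if either
\begin{itemize}
\item it lies in $S$ and has more than $r$ neighbors in $S$, or
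\item it lies outside $S$ and its number of neighbors in $S$ is not in $[50r,L^2]$.
\end{itemize}
Let $H(S)$ be the sum of the degrees in $G[S]$ of the seeds of the first kind. Since $r\ln\ln L=o(L)$, the usual binomial tail bounds give, for $s=k_0+O(\ell)$,
\begin{equation}\label{eq:bin}
\begin{gathered}
\Pr[\Bin(s,p)\le50r]\le d^{-2+o(1)},\\
\Pr[\Bin(s,p)\ge L^2-1]+\Pr[\Bin(\lfloor2\ell\rfloor,p)\ge r-1]=d^{-\omega(1)}.
\end{gathered}
\end{equation}
We call $S$ \emph{$z$-typical} if it has at most $z$ seeds and at least $k_0/4$ leaves, $H(S)\le z$, and every $X\subseteq[n]$ with $z\le|X|\le12\gamma k_0$ spans fewer than $r|X|/4$ edges.

\begin{lem}\label{lem:typ}
Fix $\varepsilon>0$ and let $nd^{-2+\varepsilon}\le z\le\ell$. Conditioned on a given set $S$ with $|S|\in\cI$ inducing a tree, $S$ is $z$-typical with probability at least $1-\ee^{-z}$.
\end{lem}

\begin{proof}
By \eqref{eq:bin}, there are at least $z/2$ seeds outside $S$ with probability at most $d^{-\varepsilon z/3}$.

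Let $k=|S|$. The Pr\"ufer code of the tree is uniformly random, and the leaves are the symbols that do not occur in it. Their mean number is $(1+o(1))k/\ee$, so by the bounded differences inequality there are fewer than $k_0/4$ with probability $\ee^{-\Omega(k)}$. If $H(S)>z$, then some $\lceil z/r\rceil$ symbols fill $\lceil z/2\rceil$ positions of the code. This has probability at most $\ee^{O(zL/r)}(C/r)^{z/2}=\ee^{-\omega(z)}$. Otherwise $S$ contains at most $z/r$ seeds.

Finally, an $x$-set violating the last condition spans at least $rx/5$ edges outside the tree. For $z\le x\le12\gamma k_0$, the expected number of such sets is at most
\[
(\ee n/x)^x(Cxp/r)^{rx/5}\le\ee^{3Lx}L^{-rx/15}=\ee^{-\omega(x)}.\qedhere
\]
\end{proof}

We call $G$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Every graph differing from $G$ in at most $\ell L^3$ pairs is separated. In $G$ itself, far admissible sets share at most $\ell$ vertices.
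\item[(G2)] Every induced tree with size in $\cI$ is $\ell$-typical.
\item[(G3)] For each $m\ge1$, every set of $m$ vertices meets at most $8md+\ell$ edges.
\end{enumerate}
Then
\begin{equation}\label{eq:good}
\Pr[G\text{ is not good}]\le\ee^{-\ell/2}.
\end{equation}
Indeed, by Lemma \ref{lem:ext}, $G$ fails to be separated with probability at most $\ee^{-2\ell'}$. Allowing $\ell L^3$ changes multiplies this by at most $(n^2/p)^{\ell L^3}\le\ee^{\ell'}$. The second part of (G1) fails with probability at most $\ee^{-2\ell}$, by the same lemma. Lemma \ref{lem:typ} shows that (G2) fails with probability at most $\ee^{O(w\ln n)-\ell}$. Lastly, (G3) fails with probability at most $\sum_mn^m(\ee/8)^{8md+\ell}\le\ee^{-\ell}$.

\section{Clusters}\label{sec:clusters}

In a separated graph, nearness is an equivalence relation on the induced trees of a given size $k\in\cI$. Its classes are the \emph{clusters}. The \emph{representative} of a cluster is its lexicographically first member.

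\subsection{Buffers and cores}

A set $B$ with $|B|\le2\ell$ is a \emph{$t$-buffer} for a vertex set $S$ if:
\begin{enumerate}
\item[(B1)] each vertex outside $B$ has at most $t$ neighbors in $B$;
\item[(B2)] each vertex of $S\setminus B$ has at most $t$ neighbors in $S$, and each vertex outside $S\cup B$ has at least $50r-t$ neighbors in $S$;
\item[(B3)] $G-B$ has no nonempty subgraph with at most $6\gamma k_0$ vertices and minimum degree at least $t$.
\end{enumerate}
A \emph{buffer} is a $10r$-buffer. A $2r$-buffer for $S$ is still a buffer after we delete any edges inside $S$ and add at most two edges at each vertex.

For an induced tree $S$, call a set \emph{$t$-supported} if each of its vertices is a seed of $S$ or has at least $t$ neighbors in the set. Let $B_t(S)$ be the union of all $t$-supported sets of size at most $6\gamma k_0$, and let $B(S)=B_{2r}(S)$.

\begin{lem}\label{lem:buffer}
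(a) If $S$ is $z$-typical, where $z\le\ell$, and $t\ge r$, then $|B_t(S)|<2z$. Moreover $B(S)$ is a $2r$-buffer for $S$.

(b) If $B,B'$ are buffers for $S,S'$ and $|S\sd S'|\le6\gamma k_0$, then $S\sd S'\subseteq B\cup B'$.
\end{lem}

\begin{proof}
(a) A $t$-supported set $X$ with $|X|\ge2z$ spans at least $r|X|/4$ edges. So every $t$-supported set of size at most $12\gamma k_0$ has size less than $2z$. These sets are therefore closed under unions, and $B_t(S)$ is the largest of them. It contains all seeds, which gives (B2). Maximality gives (B1) and (B3).

(b) Let $X=(S\sd S')\setminus(B\cup B')$ and $x\in X$, say $x\in S$. Then $x$ has at least $40r$ neighbors in $S'$, at most $10r$ in $S$, and at most $20r$ in $B\cup B'$. So it has at least $10r$ neighbors in $X$. By (B3), $X$ is empty.
\end{proof}

The \emph{core} $K$ of a cluster is the union of the sets $S\setminus B$, over all vertex sets $S$ near its representative and all buffers $B$ for $S$. By Lemma \ref{lem:buffer}(b),
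\begin{equation}\label{eq:core}
K\sd S\subseteq B\quad\text{for every such pair }(S,B).
\end{equation}
A \emph{core edge} is an edge of $G[K]$ whose ends both have at most $20r$ neighbors in $K$. By \eqref{eq:core}, every edge inside $S\setminus B$ is a core edge. If some tree in the cluster has a buffer, then $|K|\le k+2\ell$ and there are at most $k+40r\ell\le2k$ core edges.

\subsection{Counting clusters}

For $i\in\cI$ and $1\le j\le w$, let $M_{i,j}$ be the largest size of a far family of $i$-sets that induce forests with exactly $j$ components. Define $M^{v,\Delta}_{i,j}$ in the same way, with the extra requirement that in each forest the vertex $v$ has degree at most $\Delta$ and lies in a component with at most $i/2$ vertices. Put $N_i=M_{i,1}$. In a separated graph $N_i$ is the number of clusters, and in any graph $N_i\ge1$ if and only if $T(G)\ge i$.

Lemmas \ref{lem:join} and \ref{lem:leaf} in the appendix give an absolute constant $c\in(0,1)$ with the following properties. For $j\ge2$, $1\le\Delta\le\ln^2n$ and $x\ge d\ln^2n$,
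\begin{align}
\Pr[M^{v,\Delta}_{i,j}\ge x,\ M_{i,j-1}<y]&\le n^{-\omega(1)}\Pr[M_{i,j-1}\ge y]&&\text{if }y\le cx/(1+\Delta/L),\label{eq:join}\\
\Pr[N_i\ge x,\ N_{i+1}<y]&\le n^{-\omega(1)}\Pr[N_{i+1}\ge y]&&\text{if }y\le cx/d.\label{eq:leaf}
\end{align}

Fix $k$ with $k-1,k\in\cI$, and write $N=N_k$. All estimates below are uniform in $k$. Changing one edge may split a tree, so $\ln N$ could jump. We therefore work with
\begin{equation}\label{eq:hat}
\hN=\max\left\{A,\ \max_{\substack{i\in\{k-1,k\}\\1\le j\le w}}\frac{M_{i,j}}{n^{2(k-i+j-1)}},\ \max_{\substack{v\in[n]\\1\le\Delta\le\ln^2n}}\frac{c\,M^{v,\Delta}_{k,2}}{2(1+\Delta/L)}\right\},\qquad f=\ln\hN.
\end{equation}
Note that $\max\{A,N\}\le\hN\le2^n$, and that $\hN$ cannot increase when vertices are deleted. For $\lambda\in[0,2]$, let $\Pr_\lambda$ and $\EE_\lambda$ refer to the law with density $\hN^\lambda/\EE\hN^\lambda$ relative to $G_{n,p}$. We call $G$ \emph{regular} if it is good, $\hN=\max\{A,N\}$, and $f\le C_0w\ln n$, where $C_0$ is a large constant.

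\begin{lem}\label{lem:reg}
Uniformly for $\lambda\in[0,2]$, $\Pr_\lambda[G\text{ is not regular}]=n^{-\omega(1)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ext}, the expected number of pairwise far triples of admissible sets is at most $\ee^{O(w\ln n)}$. Hence $\EE\hN^3\le\ee^{O(w\ln n)}$. For any event $\mathcal E$ we have $\Pr_\lambda[\mathcal E]\le\EE[\hN^2\one_{\mathcal E}]$. H\"older's inequality and \eqref{eq:good} now handle the event that $G$ is not good. The event $f>C_0w\ln n$ has $\Pr_\lambda$-probability at most $\ee^{-C_0w\ln n}\EE\hN^3$.

Suppose that $\max\{A,N\}<\hN$ and $y\le\hN<2y$, where $y$ is a power of two. We consider which term attains the maximum in \eqref{eq:hat}.
\begin{itemize}
\item If it is an $M_{k,2}^{v,\Delta}$ term, apply \eqref{eq:join}.
\item If it is the $M_{k-1,1}$ term, apply \eqref{eq:leaf}.
\item If it is an $M_{i,j}$ term with $j\ge2$, note that a smallest component of a forest has a vertex of degree at most $1$. So $M^{v,1}_{i,j}\ge M_{i,j}/n$ for some $v$, and we apply \eqref{eq:join}.
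\end{itemize}
In each case, the normalizations in \eqref{eq:hat} are such that the inequality compares our event with one on which another term of \eqref{eq:hat} is at least $2y$. There are $n^{O(1)}$ cases, so
\[
\Pr[\max\{A,N\}<\hN,\ y\le\hN<2y]\le n^{-\omega(1)}\Pr[\hN\ge2y].
\]
Multiply by $(2y)^\lambda$, apply Markov's inequality, and sum over the $O(n)$ values of $y$.
\end{proof}

\section{Second moment calculation}\label{sec:second}

Let $\Gamma$ be defined from $f=\ln\hN$, and set $D=\sup_{0\le\lambda\le2}\EE_\lambda\Gamma$. Most of this section is devoted to the following bound.

\begin{lem}\label{lem:D}
$D\le\sigma^2L^2+o(V)$.
\end{lem}

Write $V^*=V+D$ and $\Lambda(\lambda)=\ln\EE\hN^\lambda$. By \eqref{eq:ES}, $\lambda\Lambda'-\Lambda\le\lambda^2D$ on $[0,2]$. Integrating (Herbst's argument) gives $\Lambda(\lambda)/\lambda\le\Lambda'(0)+\lambda D$, and hence $\Lambda'(2)-\Lambda'(0)\le4D$. Since $\Lambda$ is convex, for $\lambda,q\in[0,2]$ we obtain
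\begin{equation}\label{eq:herbst}
\EE f\ge\ln\EE\hN-D,\qquad \KL({\Pr}_\lambda\|{\Pr}_q)=\int_\lambda^q(\Lambda'(s)-\Lambda'(\lambda))\,ds\le8D.
\end{equation}

For $q\in\{1,2\}$, a \emph{$q$-configuration} is a good graph together with an ordered $q$-tuple of distinct representatives of size $k$. For a function $\xi\ge0$ of $q$-configurations, let
\[
\av\xi=\hN^{-q}\sum\xi,\qquad \|\xi\|=\sup_{0\le\lambda\le2}\EE_\lambda\av\xi.
\]
The sum runs over the configurations on $G$, and it is empty if $G$ is not good.

\begin{lem}\label{lem:transfer}
If $\EE\sum\ee^{\xi}\le n^{O(1)}\EE\hN^q$, then $\|\xi\|=O(V^*)$.
\end{lem}

\begin{proof}
As $\av1\le1$, Jensen's inequality gives $\av\xi\le\ln(1+\av{\ee^\xi})$. The hypothesis says that $\EE_q\av{\ee^\xi}\le n^{O(1)}$. Now apply \eqref{eq:dual} with $P=\Pr_q$ and $P'=\Pr_\lambda$, and use \eqref{eq:herbst} and \eqref{eq:scales}.
\end{proof}

For two representatives $S_1,S_2$, write $B_i=B(S_i)$. Let $Q$ be the number of edges inside $S_1\cap S_2$, and put
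\[
J=|(S_1\cup B_1)\cap(S_2\cup B_2)|,\qquad \delta=d^{-1/3},\qquad j_0=(1+\delta)k^2/n,\qquad J_+=(J-j_0)_+.
\]
Since $J\le5\ell$, we have
\begin{equation}\label{eq:J2}
J^2\le j_0^2+10\ell J_+.
\end{equation}

\subsection{A general upper bound for $D$}

\begin{lem}\label{lem:Gamma}
$D\le\sigma^2L^2+C\|Q\|+C\|H\|+d^{-0.7}\|J_+\|+o(V)$.
\end{lem}

\begin{proof}
We always have $\Gamma\le n^4$, so by Lemma \ref{lem:reg} we may assume that $G$ is regular. If $\hN=A$ then $\Gamma=0$. So assume $\hN=N>A$.

\emph{Deleting an edge $e$.} Let $\alpha_e$ be the fraction of representatives containing $e$. The others remain trees in $G-e$, so $f(G)-f(G-e)\le2\alpha_e$ if $\alpha_e\le1/2$.

Now let $\alpha_e>1/2$. In each representative containing $e$, choose an end of $e$ whose side of $e$ has at most $k/2$ vertices, and record its degree in the tree. Let $\Delta_e$ be a median of the recorded degrees. For one end $v$ of $e$ we have $M_{k,2}^{v,\Delta_e}(G-e)\ge N/8$. By \eqref{eq:hat}, $f(G)-f(G-e)$ is at most $C+\ln(1+\Delta_e/L)$ if $\Delta_e\le\ln^2n$, and at most $C\ln n$ in any case. Its square is thus $O(1)$ if $\Delta_e\le r$, and $O(\Delta_e)$ otherwise. In a given tree, each vertex is chosen for at most one edge. So the values $\Delta_e$ exceeding $r$ sum to at most $4\av H$. The first sum in $\Gamma$ is therefore at most
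\[
C\sum_e\alpha_e^2+C\av H\le C(\av Q+k/A+\av H).
\]

\emph{Adding an edge $e=uv$.} Let $\beta_e$ be the fraction of representatives containing both $u$ and $v$, and let $\beta_v$ be the fraction containing $v$. We have $f(G)-f(G+e)\le-\ln(1-\beta_e)$. By \eqref{eq:J2} and \eqref{eq:scales}, the pairs with $\beta_e\le1/L$ contribute at most
\[
(1+o(1))\frac p2\big(\av{J^2}+k^2/A\big)\le\sigma^2L^2+6p\ell\av{J_+}+o(V).
\]

In any other pair both ends are \emph{popular}, where $v$ is popular if $\beta_v>1/L$. For popular $v$, let $\Delta_v$ be a median of its degrees in the representatives containing it. Removing $v$ from those in which it has degree at most $\Delta_v$ leaves a far family of at least $N/(2L)$ induced forests of $G+e$. Each has $k-1$ vertices and at most $\Delta_v$ components. If $\Delta_v\le w$, then \eqref{eq:hat} gives $f(G)-f(G+e)\le C\Delta_v\ln n$. If $\Delta_v>w$, the same bound follows from $f(G)\le C_0w\ln n$. So these pairs contribute at most $Cp(\ln n)^2(\sum\Delta_v)^2$, where the sum is over popular $v$.

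Next,
\[
\sum_v(\beta_v-k/n)^2=\sum_v\beta_v^2-k^2/n\le\Theta:=\delta k^2/n+\av{J_+}+k/A,
\]
and $\sum_v\beta_v^2\le2\ell$. So there are at most $4L^2\min\{\Theta,\ell\}$ popular vertices. Also $\sum\Delta_v$ is at most $r$ times their number plus $2L\av H$, and $H\le\ell$. The contribution of the pairs with $\beta_e>1/L$ is therefore at most
\[
Cp\ell L^6(\ln n)^2(\Theta+\av H)\le d^{-0.72}(\Theta+\av H).
\]
Since $d^{-0.72}\delta k^2/n=o(nd^{-3})$, the lemma follows.
\end{proof}

\subsection{Exceptional vertices}\label{sec:cavity}

Let $Y(S)$ be the number of vertices of $S\cap B(S)$ that are not seeds. Given $S_1,S_2$, call a vertex \emph{crowded} if it has more than $r$ neighbors in $S_1\cap S_2$. A vertex of $S_1\cap S_2$ is \emph{clean} if it has no neighbor in $S_1\cap S_2$, and neither it nor any of its neighbors is crowded or lies in $B_1\cup B_2$. Let $J^*$ be the number of clean vertices.

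\begin{lem}\label{lem:cavity}
$\|Y\|\le nd^{-3.7}$, and $\|J-J^*\|\le2\|Q\|+Cr\|H\|+nd^{-2.7}$.
\end{lem}

\begin{proof}
Fix a set $W$ of at most $8$ vertices. Condition on $G-W$, and assume that it extends to a good graph. Let $S$ be an induced tree of $G-W$ with size in $\cI$. Call $x\in W$ \emph{suspect} for $S$ if it is a seed of $S$, or if it has at least $r$ neighbors in the set $B_r(S)$ computed in $G-W$. That set has size less than $2\ell$, by the proof of Lemma \ref{lem:buffer}(a). If $G$ is good, then $B(S)\setminus W$ is $r$-supported in $G-W$. Hence every vertex of $W\cap B(S)$ is suspect.

By \eqref{eq:bin} and (G1), $x$ is suspect for one given tree with probability at most $d^{-2+o(1)}$, and for two given far trees with probability at most $d^{-4+o(1)}$. These bounds survive conditioning on one edge at $x$, and different vertices of $W$ behave independently.

They also transfer to $\Pr_\lambda$. A representative of $G$ avoiding $W$ is a representative of $G-W$. For $\lambda\le2$,
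\[
\hN(G)^{\lambda-2}\le\hN(G-W)^{\lambda-2},\qquad \EE\hN(G-W)^\lambda\le\EE\hN(G)^\lambda.
\]
So if $\xi$ vanishes unless both trees avoid $W$, and has conditional expectation at most $\eta$ for each pair of representatives of $G-W$, then $\|\xi\|\le\eta$. For the analogous sum over pairs of equal representatives, the bound is $\eta/A$.

Let $\nu(W)$ be $\hN^{-1}$ times the number of representatives $S$ with $W\subseteq B(S)\setminus S$, and let $\nu(W)=0$ if $G$ is not good. For distinct vertices $x,v$ and an $8$-set $W$ not containing $v$, we obtain
\begin{equation}\label{eq:nu}
\EE_\lambda[\nu(\{x\})^2]\le d^{-4+o(1)},\qquad \EE_\lambda[\nu(W)^2\one_{\{v\text{ is adjacent to all of }W\}}]\le p^8d^{-32+o(1)}.
\end{equation}

A vertex counted by $Y(S)$ has at least $r\ge8$ neighbors in $B(S)\setminus S$. By (G3), at most $3\ell/d^2$ vertices have degree above $d^2$ in $G$. The other vertices $v$ give at most $nd^{16}$ pairs $(v,W)$ in which $W$ is an $8$-set of neighbors of $v$. By Cauchy--Schwarz and \eqref{eq:nu},
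\[
\|Y\|\le3\ell/d^2+\big(nd^{16}\cdot nd^{8}d^{-32+o(1)}\big)^{1/2}\le nd^{-3.7}.
\]

For the second bound, let $R_0=\sum_{i=1,2}|B_i\cap(S_1\cup S_2\cup B_{3-i})|$. Let $R_1$ count the edges from $S_1\cap S_2$ to those vertices outside $S_1\cup S_2$ that are crowded or lie in $B_1\cup B_2$. We have $J\le|S_1\cap S_2|+R_0$, and a crowded vertex of $S_i$ is a seed of $S_i$. Therefore
\[
J-J^*\le2Q+(r+2)R_0+H(S_1)+H(S_2)+R_1.
\]
Taking $W$ to be a single vertex above, and using \eqref{eq:bin} for crowded vertices, gives $\|R_1\|\le np\ell d^{-2+o(1)}=nd^{-2.75+o(1)}$.

Finally, $|B_i\cap S_i|\le Y(S_i)+H(S_i)$. Let $\beta_x$ be $\hN^{-1}$ times the number of representatives containing $x$, so that $\sum_x\beta_x^2\le2\ell$ in a good graph. The remaining part of $\av{R_0}$ is at most $2\sum_x\nu(\{x\})(\beta_x+\nu(\{x\}))$. By Cauchy--Schwarz and \eqref{eq:nu}, its $\EE_\lambda$-expectation is at most $(\ell nd^{-4+o(1)})^{1/2}=nd^{-2.875+o(1)}$. Adding these bounds proves the lemma.
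\end{proof}

\subsection{Three switchings}

The following argument will be used three times. Suppose that each $q$-configuration $(G,S_1,\dots,S_q)$ in some class admits at least $a$ \emph{moves}. Each move changes at most $\ell L^3$ pairs and produces a graph $G'$ with $\Pr[G']\ge\rho\Pr[G]$. It also produces induced $k$-vertex trees $S_i'$ of $G'$ that have buffers and satisfy $|S_i\sd S_i'|\le2\ell$.

By (G1), $G'$ is separated, so each $S_i'$ lies in a cluster of $G'$. The graph $G$ and that cluster together determine $S_i$, because distinct representatives of $G$ are far. Suppose that, given $G'$ and its $q$ clusters, there are at most $b$ possibilities for $G$ and the move. Double counting gives
\begin{equation}\label{eq:switch}
\EE[\text{number of configurations on $G$ in the class}]\le\frac{b}{a\rho}\,\EE\hN^q.
\end{equation}

Two of the switchings rebuild a tree. Delete $s\le\ell$ edges from a rooted $k$-vertex tree, and call their lower ends \emph{orphans}. Let $P$ be a set containing the root and all but at most $5\ell$ vertices of the tree. Then the orphans can be given distinct new parents in $P$, so that a tree results, in at least $(k/3)^{s-1}$ ways. To see this, repeatedly attach the orphan of a smallest component not containing the root. Until the last step this component has at most $k/2$ vertices, so at least $k/3$ unused non-root parents are available. In the last step, use the root.

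\subsubsection{Vertices of high degree}

Consider the $1$-configurations with $H(S)=h$, where $h\ge\max\{nd^{-4},8Y(S)\}$. Root $S$ outside $B=B(S)$. There are at most $h/r$ seeds in $S$, and they have at least $h-2h/r-Y(S)\ge h/2$ children outside $B$. Choose $s=\lceil h/2\rceil$ of these children by a fixed rule, delete the edges to their parents, and rebuild with $P=S\setminus B$. Then $\rho=1$ and $a\ge(k/3)^{s-1}$.

In $G'$ the set $B$ is a buffer for $S$, so the new edges are core edges. To undo the move, specify $s$ directed core edges, a set of at most $h/r$ old parents, and an old parent for each orphan. Since $h\ge nd^{-4}$, there are at most $d^{5h/r}$ choices for the set. Thus
\[
\frac b{a\rho}\le\binom{4k}{s}d^{5h/r}(h/r)^s(3/k)^{s-1}\le k(C/r)^{h/2}d^{5h/r}\le k\,\ee^{-h(\ln L)/3}.
\]
Apply Lemma \ref{lem:transfer} with $\xi=H(\ln L)/3$ on these configurations and $\xi=0$ on all others. With Lemma \ref{lem:cavity}, this gives
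\begin{equation}\label{eq:H}
\|H\|\le nd^{-4}+8\|Y\|+O(V^*/\ln L)=o(V^*).
\end{equation}

\subsubsection{Common edges}

Let $Q^*$ count the edges inside $S_1\cap S_2$ that avoid $B_1\cup B_2$. Then
\[
Q\le Q^*+\sum_{i=1,2}\big(H(S_i)+rY(S_i)\big).
\]
Consider the $2$-configurations with a given value of $J$ and with $Q^*=s$, where $s\ge1$ and $s\ge\sqrt{\ln L}\,r^2J^2/(pk^2)$. Delete these $s$ edges. Rebuild each $S_i$ with $P=S_i\setminus(S_{3-i}\cup B_1\cup B_2)$, using a root in this set. The edges added to one tree do not lie inside the other. Here $\rho\ge p^s$ and $a\ge(k/3)^{2s-2}$.

In $G'$ each $B_i$ is a buffer for $S_i$. By \eqref{eq:core}, the two cores $K_1,K_2$ satisfy $|K_1\cap K_2|\le J$, and the deleted pairs lie inside $K_1\cap K_2$. To undo the move, specify for each deleted pair its two ends, its orphan in each tree, and the new core edge at each orphan. Hence $b\le(Cr^2J^2)^s/s!$, and
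\[
\frac b{a\rho}\le k^2\left(\frac{Cr^2J^2}{pk^2s}\right)^s\le k^2\ee^{-s(\ln\ln L)/3}.
\]
Lemma \ref{lem:transfer} gives $\|Q^*\|\le\sqrt{\ln L}\,r^2\|J^2\|/(pk^2)+O(V^*/\ln\ln L)$. We have $j_0^2/(pk^2)\sim\sigma^2/2$ and $r^2\sqrt{\ln L}=o(L^2)$. So \eqref{eq:J2}, \eqref{eq:H} and Lemma \ref{lem:cavity} give
\begin{equation}\label{eq:Q}
\|Q\|\le o(V^*)+d^{-0.7}\|J_+\|.
\end{equation}

\subsubsection{Common vertices}

Consider the $2$-configurations with $J^*=m>j_0$, and let $s=\lceil m-(1+\delta/2)k^2/n\rceil$. Choose a sequence $v_1,\dots,v_s$ of distinct clean vertices. Then choose $v_1',\dots,v_s'\notin S_1\cup S_2$ in turn, so that $v_t'$ is neither in nor adjacent to the union of the following sets:
\begin{itemize}
\item $B_1\cup B_2\cup(S_1\cap S_2)$;
\item $\{v_1',\dots,v_{t-1}'\}$;
\item the set of vertices with $r$ neighbors among $v_1',\dots,v_{t-1}'$.
\end{itemize}
The last set has fewer than $\lceil\ell\rceil$ elements, by the edge condition in (G2). So by (G3) there are $n-O(\ell d)$ choices for each $v_t'$. Write $R=\{v_1,\dots,v_s\}$ and $R'=\{v_1',\dots,v_s'\}$. The set $R\cup R'$ is independent, and no vertex has more than $2r$ neighbors in it.

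For each $t$ and each $x\in S_2\setminus S_1$, exchange the statuses of the pairs $xv_t$ and $xv_t'$. As $v_t,v_t'\notin B_2$, this changes at most $2s(L^2+r)\le\ell L^3$ pairs. The number of edges is preserved, so $\rho=1$. In $G'$, both $S_1'=S_1$ and $S_2'=(S_2\setminus R)\cup R'$ induce trees.

We check that $B_i$ is a buffer for $S_i'$ in $G'$.
\begin{itemize}
\item No changed pair meets $B_1\cup B_2$, so (B1) holds.
\item A vertex outside $R\cup R'$ still has at most $2r$ neighbors in $R\cup R'$, and its other edges are unchanged. The vertices $v_t$ and $v_t'$ keep their neighbors in $S_1$ and exchange their neighbors in the second tree. This gives (B2).
\item Removing the independent set $R\cup R'$ from a subgraph of $G'-B_i$ with minimum degree at least $10r$ leaves a nonempty subgraph of $G-B_i$ with minimum degree at least $8r$. This gives (B3).
\end{itemize}

By \eqref{eq:core}, $v_t\in K_1$ and $v_t'\in K_2$. The sets $K_2\setminus R'$ and $S_2\setminus S_1$ differ only within $B_2\cup(S_1\cap S_2)$, where $v_t$ and $v_t'$ have no neighbors. So $G$ is recovered from $G'$ and the two sequences, by repeating the exchange for all $x\in K_2\setminus R'$. Thus $b\le(k+2\ell)^{2s}$. Each of $m,m-1,\dots,m-s+1$ exceeds $(1+\delta/2)k^2/n$, so
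\[
\frac b{a\rho}\le\frac{(k+2\ell)^{2s}}{m(m-1)\cdots(m-s+1)\,(n-O(\ell d))^s}\le\left(\frac{1+\delta/4}{1+\delta/2}\right)^s\le\ee^{-\delta(m-j_0)/5}.
\]
By Lemma \ref{lem:transfer}, $\|(J^*-j_0)_+\|=O(d^{1/3}V^*)$. Lemma \ref{lem:cavity}, \eqref{eq:H} and \eqref{eq:scales} now give
\begin{equation}\label{eq:J}
\|J_+\|\le O(d^{1/3}V^*)+2\|Q\|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:D}]
Together, \eqref{eq:Q} and \eqref{eq:J} give $\|J_+\|=O(d^{1/3}V^*)$ and $\|Q\|=o(V^*)$. By \eqref{eq:H} and Lemma \ref{lem:Gamma}, $D\le\sigma^2L^2+o(V+D)$. As $D$ is finite, the lemma follows.
\end{proof}

\subsection{Correlation with the number of edges}

\begin{lem}\label{lem:linear}
If $N\ge2A$ whp, then $\EE[(f-\EE f-\sigma LZ)^2]=o(V)$.
\end{lem}

\begin{proof}
By \eqref{eq:ES} and Lemma \ref{lem:D}, $\Var f\le\sigma^2L^2+o(V)$. Expanding the square, it suffices to show that $\Cov(f,Z)\ge(1-o(1))\sigma L$. Since $\Cov(f,|E(G)|)=p(1-p)\sum_e\EE\partial_ef$, this follows from \eqref{eq:scales} once we prove
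\begin{equation}\label{eq:slope}
\sum_e\EE\partial_ef\le-(1-o(1))k^2/2.
\end{equation}

Fix a pair $e$. Both $G-e$ and $G+e$ are regular with probability $1-n^{-\omega(1)}$, since their laws have density at most $1/p$. Let $a_e$ be the fraction of representatives $S$ of $G-e$ with $e\subseteq S\setminus B(S)$. Set $a_e=0$ unless $G-e$ is regular and has $N\ge2A$. Let $b_e$ be $\hN(G+e)^{-1}$ times the number of clusters of $G+e$ in which $e$ is a core edge or an edge of the representative. Set $b_e=0$ unless $G+e$ is regular.

Suppose that both graphs are regular. A representative $S'$ of $G+e$ that does not contain $e$ is a tree of $G-e$, and different such $S'$ lie in different clusters of $G-e$. If $S'$ is near a representative $S$ of $G-e$ with $e\subseteq S\setminus B(S)$, then $B(S)$ is a buffer for $S$ in $G+e$. In that case $e$ is a core edge of the cluster of $S'$. Consequently
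\[
(1-b_e)\hN(G+e)\le(1-\min\{a_e,1/2\})\hN(G-e).
\]
If $b_e\le1/2$, this gives $\partial_ef\le-a_e+a_e^2+2b_e$. If $b_e>1/2$, we use $\partial_ef\le(\partial_ef)^2+1/4$ and $a_e-a_e^2\le1/4$. In both cases
\[
\partial_ef\le-a_e+a_e^2+2b_e+(\partial_ef)^2.
\]

Both $a_e$ and $b_e$ are independent of whether $e\in E(G)$. When $G$ is regular and $N\ge2A$,
\[
\sum_{e\notin E(G)}a_e\ge(1-o(1))k^2/2,\qquad \sum_{e\notin E(G)}a_e^2\le\ell^2+k^2/A=o(k^2).
\]
Also $\sum_{e\in E(G)}b_e\le3k$ always, so $\sum_e\EE b_e\le3k/p=o(k^2)$. Finally, $\sum_e\EE(\partial_ef)^2=O(V/p)=o(k^2)$ by \eqref{eq:ES}. This proves \eqref{eq:slope}.
\end{proof}

\section{Drift from the expectation threshold and the limit law}\label{sec:drift}

We now let $k$ vary, and write $f_k$ for the corresponding function $f$. By \eqref{eq:leaf}, applied to dyadic values of $x$, with probability $1-n^{-\omega(1)}$ we have
\begin{equation}\label{eq:up}
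N_i\ge2d\ln^2n\ \Longrightarrow\ N_{i+1}\ge cN_i/(2d)\qquad\text{whenever }i,i+1\in\cI.
\end{equation}
The next lemma is a bound in the other direction.

\begin{lem}\label{lem:down}
If $i,i+1\in\cI$, then $\EE\big[\one_{\{G\text{ good}\}}N_{i+1}/\max\{1,N_i\}\big]\le d^{-1+o(1)}$.
\end{lem}

\begin{proof}
In a good graph, each representative $S$ of size $i+1$ has at least $k_0/5$ leaves $v\notin B(S)$. For such a leaf, let $S'$ represent the cluster of $S\setminus\{v\}$ in $G-v$. By Lemma \ref{lem:buffer}(b), $v\in B(S')$. So $v$ is suspect for $S'$, in the sense of Section \ref{sec:cavity} with $W=\{v\}$. The map $(S,v)\mapsto(S',v)$ is injective, and $N_i(G)\ge N_i(G-v)$. Conditioning on $G-v$ for each $v$, we see that the expectation is at most $(5/k_0)nd^{-2+o(1)}$.
\end{proof}

\begin{proof}[Proof of (iii) of Theorem \ref{thm:main}]
Let $\tau=\tau(n)$ tend to infinity sufficiently slowly, and put $s=\tau(1+\sigma)$. Let $k\le k_0+2$ be the largest index with
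\[
\EE f_k\ge\ln A+sL.
\]
We first show that $k$ exists and is close to $k_0$.

Fix $\eta\in(0,0.05)$, and let $z=nd^{-2+\eta}$ and $k_1=k_0-\lceil nd^{-2+2\eta}\rceil$. Consider the induced $k_1$-vertex trees that are $z$-typical and are near to or far from every other induced $k_1$-vertex tree. By Lemmas \ref{lem:ext} and \ref{lem:typ}, their expected number is at least $\EE[X_{k_1}]/2$. By Lemma \ref{lem:buffer}, two of them that are near differ in at most $4z$ vertices. So each is near at most $\ee^{O(zL)}$ others. Choosing a far family greedily, and using \eqref{eq:k0}, we get
\[
\ln\EE N_{k_1}\ge(k_0-k_1)L-O(zL).
\]
By \eqref{eq:herbst}, Lemma \ref{lem:D} and \eqref{eq:scales}, $\EE f_{k_1}\ge nd^{-2+2\eta}\ge\ln A+sL$. Hence $k$ exists and $k\ge k_1$.

By Lemma \ref{lem:reg}, $\EE f_{k_0+2}\le\ln(A+\EE[X_{k_0+2}])+o(1)$, so $k\le k_0+1$. By \eqref{eq:up} and Lemma \ref{lem:reg}, $\EE f_k\le\EE f_{k+1}+2L$. The maximality of $k$ thus gives $\EE f_k=sL+O(L)$. Since $\Var f_k=O(V)=o(s^2L^2)$, whp
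\begin{equation}\label{eq:Nk}
\ln N_k=f_k=(1+o(1))sL.
\end{equation}
In particular, $T(G)\ge k\ge k_1$ whp. Taking $2\eta<\varepsilon$ proves (iii).
\end{proof}

\begin{proof}[Proof of (i) of Theorem \ref{thm:main}]
Keep $k$ and $s$ as above, and define $\mu=k+\EE f_k/L$. Write $o_P(1+\sigma)$ for a variable whose ratio to $1+\sigma$ tends to $0$ in probability. By \eqref{eq:Nk}, Lemma \ref{lem:linear} applies, and so
\begin{equation}\label{eq:lin}
k+(\ln N_k)/L=\mu+\sigma Z+o_P(1+\sigma).
\end{equation}

For the upper bound, let
\[
\Xi=\sum_i\ln\left(1+\frac{dN_{i+1}}{\max\{1,N_i\}}\right),
\]
where $i$ runs over $k\le i<\min\{k+\lceil2s\rceil,k_0+2\}$. By Lemma \ref{lem:down} and Jensen's inequality, each term has expectation $o(L)$ on the event that $G$ is good, at a rate that does not depend on $\tau$. If $\tau$ grows slowly enough, then $\Xi/L=o_P(1+\sigma)$.

Suppose that $T(G)\ge k+t$, where $t\le\lceil2s\rceil$ and $k+t\le k_0+2$. Then $N_k,\dots,N_{k+t}$ are all positive, and telescoping gives $tL\le\ln N_k+\Xi$. Whp $\ln N_k+\Xi<2sL$ and $T(G)\le k_0+1$. Therefore whp
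\[
T(G)\le k+(\ln N_k+\Xi)/L.
\]

For the lower bound, iterate \eqref{eq:up}. The indices stay in $\cI$ because $N_{k_0+2}=0$ whp. We find that whp
\[
T(G)\ge k+\left\lfloor\frac{\ln N_k-2\ln\ln n}{L+C}\right\rfloor.
\]
By \eqref{eq:Nk}, replacing $L+C$ by $L$ changes the fraction by $O(s/L)=o(1+\sigma)$. Also $(\ln\ln n)/L=o(1+\sigma)$: this ratio is always at most $1$, it tends to $0$ when $d\ge n^{1/4}$, and $\sigma\to\infty$ when $d<n^{1/4}$. The two bounds and \eqref{eq:lin} prove (i).
\end{proof}

\section{Closing remarks}\label{sec:closing}

We expect Theorem \ref{thm:main} to hold whenever $np\to\infty$, but we have not proved it for $np<\ln^{100}n$. The main obstacle is Lemma \ref{lem:reg}. It requires \eqref{eq:join} to hold at all vertices at once, whereas our bound on the failure probability at one vertex is only $\exp(-d^{\Omega(1)})$. For smaller $d$ one would need a tail bound on the effect of a single edge on $\ln N$, valid under all the measures $\Pr_\lambda$.

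The center $\mu$ is defined through an expectation, and we locate it only to the precision of part (iii). Finding the exact asymptotics of $k_0-\mu$ remains open. It would seem to require an explicit description of the clusters, such as the one suggested at the end of \cite{Hof}.

\vspace{1cm}
\appendix
\noindent{\large\bf Appendix: two technical lemmas}\medskip

We prove \eqref{eq:join} and \eqref{eq:leaf}. It is enough to treat the largest allowed $y$, and, after adjusting $c$, integer $x$. Both proofs use the following symmetrization.

Suppose that $G$ is generated from a random structure $\Omega$ and independent fair coins. The structure $\Omega$ determines a collection of \emph{proposals}. Each proposal has an underlying vertex set, is attached to one coin, and is \emph{active} for exactly one value of that coin. Let $M'$ be a parameter of $G$ that is at least the size of every far family of active proposals. Let $\Pi$ be the largest size of a far family of proposals with at most $m$ attached to each coin. Let $\mathcal A$ be an event determined by $G$. We claim that if $y\ge x/n$, $y/m=\Omega(\ln^2n)$, and
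\begin{equation}\label{eq:sym}
\EE[\min\{\Pi,x\}\mid G]\ge8y\quad\text{on }\mathcal A,
\end{equation}
then $\Pr[\mathcal A,\ M'<y]\le n^{-\omega(1)}\Pr[M'\ge y]$.

Indeed, \eqref{eq:sym} gives $\Pr[\Pi\ge4y\mid G]\ge1/n$ on $\mathcal A$. Now condition on a structure $\Omega$ with $\Pi\ge4y$. The number of active members of an optimal family is a sum of independent variables in $[0,m]$, with mean at least $2y$. By Chernoff's bound it is less than $y$ with probability at most $\ee^{-y/(4m)}$. Hence
\begin{align*}
\Pr[\mathcal A,\ M'<y]&\le n\Pr[\Pi\ge4y,\ M'<y]\\
&\le n\ee^{-y/(4m)}\Pr[\Pi\ge4y]\le2n\ee^{-y/(4m)}\Pr[M'\ge y].
\end{align*}

\begin{lem}\label{lem:join}
Inequality \eqref{eq:join} holds if $c$ is small enough.
\end{lem}

\begin{proof}
Let $\theta=1/(\Delta+L)$. For each $u\ne v$, take independent Bernoulli variables $a_u,b_u,b_u'$ and a coin. The variables $b_u$ and $b_u'$ have mean $\theta p$, and $a_u$ is chosen so that $\max\{a_u,b_u\}$ has mean $p$. The coin selects one of $b_u,b_u'$, and $uv$ is an edge of $G$ if $a_u$ or the selected variable equals $1$. Let $G_0$ be the graph that agrees with $G$ away from $v$ and whose edges at $v$ are given by the $a_u$ alone.

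A proposal is a pair $(F,u)$, attached to the coin of $u$, such that:
\begin{itemize}
\item $F$ induces in $G_0$ a forest of the kind counted by $M^{v,\Delta}_{i,j}$;
\item $u\in F$ lies outside the component of $v$, and $b_u\ne b_u'$;
\item $b_{u'}=b_{u'}'=0$ for every $u'\in F\setminus\{u,v\}$.
\end{itemize}
It is active if the selected variable at $u$ equals $1$. In that case $G[F]$ is a forest with $j-1$ components, so we may take $M'=M_{i,j-1}$. Let $m=xd^{-1/4}$. Then $y/m=\Omega(\ln^2n)$.

Suppose that $G$ has a far family of $x$ forests of the kind counted by $M_{i,j}^{v,\Delta}$. Let $n_u$ be the number of them containing $u$. Then $\sum_un_u^2\le2\ell'x^2+xi$, so the vertices with $n_u>m$ have $\sum n_u\le(2\ell'x^2+xi)/m=o(xi)$. Hence there are at least $xi/3$ pairs $(F,u)$ in which $F$ belongs to the family, $u\in F$ lies outside the component of $v$, and $n_u\le m$. Given $G$, each such pair is a proposal with probability at least
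\[
(1-\theta)^\Delta\,\theta p(1-\theta p)^i=\Omega(\theta p).
\]
Each $F$ lies in at most one proposal. So $\EE[\min\{\Pi,x\}\mid G]=\Omega(\theta Lx)$, which is \eqref{eq:sym}.
\end{proof}

\begin{lem}\label{lem:leaf}
Inequality \eqref{eq:leaf} holds if $c$ is small enough.
\end{lem}

\begin{proof}
Let $t=\lfloor n/k_0\rfloor$. Sample $G_{n+t,p}$ and $t$ uniformly random disjoint pairs of its vertices. A coin for each pair decides which member is deleted, and $G$ is the graph that remains.

A proposal is a pair $(S,z)$, where $S$ is an induced $i$-vertex tree avoiding all paired vertices, and $z$ is a paired vertex with exactly one neighbor in $S$. It is attached to the coin of the pair containing $z$, and it is active if $z$ is kept. Far sets $S$ give far trees $S\cup\{z\}$, so we may take $M'=N_{i+1}$. Let $\pi=ip(1-p)^{i-1}$ and $m=\lceil x\pi\rceil$. By \eqref{eq:k0}, $t\pi=\Theta(1/d)$. Hence $y/m=\Omega(\min\{x/d,t\})=\Omega(\ln^2n)$.

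Suppose that $G$ has a far family of $x$ induced $i$-vertex trees. Given $G$, the kept members of the pairs form a uniformly random $t$-set, which misses each tree with probability at least $1/4$. So with probability at least $1/8$ it misses at least $x/8$ of the trees. Condition on such a $t$-set.

For a deleted vertex $z$, let $U_z$ count those missed trees for which $z$ is the only deleted vertex having exactly one neighbor in the tree. Then $\EE U_z=\Theta(x\pi)$. Two far trees share at most $2\ell'$ vertices. So $z$ has exactly one neighbor in each of them with probability at most
\[
\big((ip)^2+2\ell'p\big)(1-p)^{2i-2\ell'-2}=O(\pi^2).
\]
Thus $\EE U_z^2=O(x\pi m)$, and by Cauchy--Schwarz,
\[
\EE\min\{U_z,m\}\ge\frac{(\EE U_z)^2}{\EE U_z+\EE U_z^2/m}=\Omega(x\pi).
\]
Since $\min\{\Pi,x\}\ge\sum_z\min\{U_z,m\}$, we obtain $\EE[\min\{\Pi,x\}\mid G]=\Omega(x/d)$, which is \eqref{eq:sym}.
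\end{proof}

\end{document}
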